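\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RM}{\mathrm{RM}}

\title{Information Reconciliation at the Shannon Limit\\ in $\mathrm{poly}(\log\log n)$ Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Information reconciliation (IR) in quantum key distribution trades leakage against interaction. A scheme that appends syndrome bits in $R$ rounds leaks, for an $n$-bit key, at least of order $\sqrt n/R$ bits above the Shannon limit, up to a logarithmic term. We propose a shared-compression IR (SCIR) scheme that escapes this trade-off. Alice and Bob jointly run a source encoder on the error pattern, which neither of them knows, and disclose its output. The correlated randomness needed for this computation is distilled from the errors themselves. For independent errors with a fixed, known rate $p$, we prove that the average leakage is at most $nH_2(p)+\log_2(1/\varepsilon)+\log n\,(\log\log n)^{O(1)}$ bits, where $\varepsilon$ is the verification error. The scheme takes $(\log\log n)^{O(1)}$ rounds and $n(\log n)^{O(1)}$ time, and it fails with probability $2^{-\Omega(\log^2 n)}$. Appending needs $n^{1/2-o(1)}$ rounds for the same leakage, even with unlimited computation. The improvement is asymptotic.
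\end{abstract}

\section{Introduction}

Quantum key distribution (QKD) leaves Alice and Bob with two $n$-bit sifted keys that differ in a fraction $p$ of the positions. Information reconciliation (IR) removes these differences by public discussion, and the disclosed information is deducted from the final key. The Shannon limit for this leakage is $nH_2(p)$ bits. We call the amount above it the \emph{excess}.

IR schemes are either one-way or interactive. A reliable one-way scheme has excess $\Omega(\sqrt n)$~\cite{TMPE}, and polar codes with large kernels attain $n^{1/2+\alpha}$ in quasi-linear time for any fixed $\alpha>0$~\cite{GRY}. The interactive Cascade protocol~\cite{BS} has been optimized numerically, and a recent review gives $1.025$ times the Shannon limit as its best leakage~\cite{review}. With exhaustive-search decoding, sending hash bits until Bob acknowledges success can remove the square-root term~\cite{HTW,Koz}. In $R$ rounds this method has excess about $\sqrt n/R$, up to logarithmic factors and terms.

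Polar codes~\cite{Arikan} were brought to QKD by Jouguet and Kunz-Jacques in 2014~\cite{JK}. In 2021, Tang \textit{et al.} lowered the failure probability with an acknowledgment phase~\cite{Tang}. In 2022, Zhou \textit{et al.} introduced appending IR (AIR), which discloses frozen bits in several installments~\cite{AIR}. They reported efficiency $1.046$ at $n=2^{30}$ and $p=0.02$, with four rounds and failure probability near $10^{-8}$. As in~\cite{HTW}, Bob's reply in AIR only says whether to continue, so the $\sqrt n/R$ barrier applies.

In this article, we propose a shared-compression IR (SCIR) scheme whose excess is $\log n\,(\log\log n)^{O(1)}$ bits plus a verification tag. It runs in $(\log\log n)^{O(1)}$ rounds and quasi-linear time. We know of no published scheme that has polylogarithmic excess in $n^{o(1)}$ rounds, even with exponential-time decoding.

The sifted keys are additive shares of the error pattern. Given multiplication triples, Alice and Bob can evaluate a compression circuit on these shares while disclosing only unbiased parities, and an unbiased parity adds no excess. The difficulty is to obtain the triples without paying for them in leakage. We show that a small stock can be made almost for free, and that a stock can be spent to make one twice as large.

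Several tools are borrowed. Multiplication with triples is due to Beaver~\cite{Beaver}. Obtaining such correlations from noise, and purifying them with codes closed under multiplication, is familiar from oblivious transfer~\cite{CK,HIKN,IKOPSW}. We use Rissanen's arithmetic code~\cite{Rissanen} and the extractors of Elias~\cite{Elias,RM} and Peres~\cite{Peres}. Pairing of bits and parity checks with equiprobable outcomes also appear in entanglement distillation~\cite{VV,HDD}. Our contribution is a way to produce and spend triples that wastes almost no entropy and takes few rounds.

\section{Preliminaries}

\subsection{Information Reconciliation}

Let $K_s^A$ be uniform in $\F_2^n$ and let $K_s^B=K_s^A+e$. The error pattern $e$ is independent of $K_s^A$, and its bits are independent and identically distributed (i.i.d.) with $\Pr(e_i=1)=p$. The quantum bit error rate $p\in(0,1/2)$ is a fixed, known rational number. Sums of bits are taken modulo 2.

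A \emph{shared bit} is a bit $z=w\cdot e+w_0$ with public $w\in\F_2^n$ and $w_0\in\F_2$. Alice holds the share $w\cdot K_s^A+w_0$ and Bob holds $w\cdot K_s^B$. To \emph{open} $z$, Alice sends her share and Bob replies with $z$. A \emph{round} consists of any number of simultaneous openings. The \emph{record} $\tau$ is the sequence of opened values. In our scheme the record so far determines what is opened next, so $\tau$ is a function of $e$.

With $Q$ openings and a $d$-bit verification tag, the leakage is $Q+d$ and the efficiency is
\begin{equation}
f=\frac{\E Q+d}{nH_2(p)},\qquad H_2(x)=-x\log_2x-(1-x)\log_2(1-x).
\end{equation}
This is the usual count for Cascade, and AIR also uses the average leakage. Bob's replies are discussed in Section~\ref{sec:key}. By Fano's inequality, any scheme with failure probability $\delta$ has average leakage at least $nH_2(p)-1-\delta n$~\cite{Koz}.

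Throughout, $n$ is sufficiently large in terms of $p$, and
\begin{equation}
\Lambda=\lceil\log_2n\rceil,\qquad \lambda=\lceil\log_2\Lambda\rceil,\qquad s=4\lambda^2,\qquad M=2^s .
\end{equation}
Thus $M=n^{o(1)}$, while $M$ exceeds every fixed power of $\Lambda$. A probability is \emph{negligible} if it is $2^{-\Omega(\Lambda^2)}$. All distributions below are conditional on the record so far.

\begin{definition}
A step is a piece of the record whose possible values form a prefix-free set, given the earlier record. Its \emph{loss} is its expected length minus its entropy. A procedure is \emph{light} if it takes $\lambda^{O(1)}$ rounds and the losses of its steps sum to at most $\Lambda\lambda^{O(1)}$.
\end{definition}

Opening a uniform bit has loss zero. Since $\tau$ is a function of $e$, the chain rule gives
\begin{equation}\label{eq:account}
\E Q=H(\tau)+\E[\text{total loss}]\le nH_2(p)+\E[\text{total loss}].
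\end{equation}

\subsection{Computing on Shared Bits}

\begin{definition}
A \emph{triple of noise $x$} consists of shared bits $(a,b,c)$ with $c=ab+\eta$, where $a,b,\eta$ are independent, $a$ and $b$ are uniform, and $\Pr(\eta=1)=x$. It is \emph{exact} if $x=0$. A \emph{stock} is a list of independent exact triples that is independent of the bits being processed.
\end{definition}

Affine functions of shared bits need no communication. To multiply shared bits $u,v$ that are independent of a triple, open $\alpha=u+a$ and $\beta=v+b$~\cite{Beaver}. Then
\begin{equation}\label{eq:beaver}
uv+\eta=c+\beta a+\alpha b+\alpha\beta
\end{equation}
is a shared bit. The opened values are uniform and independent of $(u,v,\eta)$. A stock therefore evaluates a Boolean circuit with zero loss, using one triple per AND gate and one round per layer. The evaluation does not change the distribution of the inputs. Once the inputs become known, so do the values of the consumed triples.

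To \emph{compare} two independent triples, apply Eq.~\eqref{eq:beaver} with $(u,v)=(a',b')$ and add $c'$. This makes $\eta+\eta'$ a shared bit and leaves $(a,b)$ uniform and independent of $(\eta,\eta')$. Define the \emph{reliability} $L(x)=\ln\frac{1-x}{x}$. If $\eta,\eta'$ both have reliability $L$, then $\eta$ has reliability $2L$ given $\eta+\eta'=0$, and $\eta$ is uniform given $\eta+\eta'=1$.

The errors themselves contain noisy triples. Given that four bits $e_1,\dots,e_4$ have odd parity,
\begin{equation}\label{eq:raw}
(a,b,c)=(e_1+e_2,\ e_1+e_3,\ e_1)
\end{equation}
is a triple whose noise has reliability $2L(p)$. Indeed, the four patterns of weight one give all four values of $(a,b)$, with $c=ab$. Complementing a pattern preserves $(a,b)$ and flips $c$.

\begin{definition}
A procedure \emph{reveals} bits $z$ if the record it produces is a one-to-one function of $z$ and of the triples it consumes.
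\end{definition}

Triples are consumed in list order. Hence, after $z$ is revealed, the unconsumed triples still form a stock, and all other bits have been conditioned on $z$ alone.

\section{The Proposed Shared-Compression Information Reconciliation Scheme}

The SCIR scheme has three phases. Initialization makes a small stock, growth doubles it repeatedly, and final reconciliation spends it to reveal the rest of $e$.

At three places, a shared bit equals its intended value only outside an event of negligible probability:
\begin{enumerate}
\item[(E1)] the third bit of an initial triple, which is intended to be $ab$ when used in the stock;
\item[(E2)] the output of the arithmetic encoder in Appendix~\ref{app:arith};
\item[(E3)] the flag of a block in Appendix~\ref{app:sparse}.
\end{enumerate}
We analyze an \emph{ideal run}, in which the intended values are substituted at these places. Its record is still a function of $e$, so Eq.~\eqref{eq:account} holds for it. All lemmas concern the ideal run, and their bounds on numbers of triples hold except with negligible probability. Both the ideal and the actual run abort if too few triples are available for the next step.

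The scheme rests on two revealing procedures, which are constructed in Appendix~\ref{app:reveal}.

\begin{lemma}\label{lem:arith}
There is an absolute integer constant $\kappa$ such that any $m\le n$ independent shared bits with known probabilities can be revealed with $m\Lambda^\kappa$ triples, $\lambda^{O(1)}$ rounds and loss $O(\Lambda)$.
\end{lemma}

\begin{lemma}\label{lem:cheap}
Any $m\le n$ i.i.d.\ shared bits with known probability can be revealed by a light procedure that consumes at most $m/\lambda^6+n^{3/4}$ triples.
\end{lemma}

\subsection{Initialization}

\begin{lemma}\label{lem:seed}
Without any stock, a light procedure turns $\lfloor n/M\rfloor$ bits of $e$ into at least $T_0=2\lceil n/M^2\rceil$ independent triples of noise at most $2^{-\Lambda^2}$. Once the values $(a,b)$ of all these triples are known, the $\lfloor n/M\rfloor$ bits can be revealed by a light procedure that consumes $O(\lambda\Lambda^\kappa n/M)$ triples.
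\end{lemma}

The proof is in Appendix~\ref{app:seed}. Alice and Bob run the first procedure and keep $T_0$ triples as their stock. They \emph{release} the others, which means that they open $a$ and $b$. Releasing has zero loss.

\subsection{Growth of the stock}

\begin{lemma}\label{lem:factory}
Let $m$ be a multiple of $4$ with $n^{0.9}\le m\le n$. A light procedure turns $m$ unused bits of $e$ into at least $m/\lambda^5$ independent exact triples, and consumes at most $m/(2\lambda^5)$ triples. The record determines the consumed triples. The record and the values of the new triples determine the $m$ bits.
\end{lemma}

The proof is in Appendix~\ref{app:factory}. Put $T_j=2^jT_0$, and let $J$ be the first index with $T_J\ge n/(8\lambda^5)$. For $j=0,\dots,J-1$, Alice and Bob hold $T_j$ triples and proceed as follows.

\textbf{Step 1.} Apply Lemma~\ref{lem:factory} to the next $2\lambda^5T_j$ unused bits of $e$. This consumes at most $T_j$ triples and produces at least $2T_j$.

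\textbf{Step 2.} Keep $T_{j+1}$ of the new triples. Release the other new triples and all unconsumed old ones.

We have $J\le 2s$ and $T_J<n/(4\lambda^5)$. The phase therefore uses fewer than $2\lambda^5T_J<n/2$ bits of $e$.

\subsection{Final reconciliation}

\textbf{Step 1.} Reveal the unused bits of $e$ by Lemma~\ref{lem:cheap}, and the bits used in initialization by Lemma~\ref{lem:seed}. The stock suffices, because
\begin{equation}
\frac{n}{\lambda^6}+n^{3/4}+O\!\left(\frac{\lambda\Lambda^\kappa n}{M}\right)<\frac{n}{8\lambda^5}.
\end{equation}

\textbf{Step 2.} Release the remaining stock. Every triple made in the growth phase is now known, so by Lemma~\ref{lem:factory} the record determines all of $e$. Bob adds the computed pattern to $K_s^B$.

\textbf{Step 3.} Alice sends a fresh random Toeplitz hash function with $d=\lceil\log_2(1/\varepsilon)\rceil$ output bits, together with its value on $K_s^A$. Bob accepts if his corrected key has the same value. Otherwise they abort.

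\subsection{Performance Analysis of the SCIR Scheme}\label{sec:analysis}

\subsubsection{The overall failure probability}

The actual run agrees with the ideal run until one of the substitutions (E1)--(E3) changes a value. There are polynomially many substitutions and bounds on numbers of triples, and each goes wrong with negligible probability in the ideal run. By the union bound, the actual run recovers $e$ except with probability
\begin{equation}
\delta=2^{-\Omega(\log^2n)}.
\end{equation}
For arbitrary sifted keys, two-universality of the hash bounds the probability of accepting unequal keys by $2^{-d}\le\varepsilon$.

\subsubsection{The execution rounds and running time}

The scheme is a sequence of $O(\lambda^2)$ light procedures, so it takes $\lambda^{O(1)}$ rounds. It evaluates $\lambda^{O(1)}$ batches of circuits and fast linear transforms, each in time $n\Lambda^{O(1)}$. Bob recovers $e$ within the same bound: he decodes the revealed bits, evaluates the circuits in the clear, and inverts the affine maps.

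The procedures need $n^{o(1)}$ distinct probabilities. Each is an explicit rational function of $p$ of degree $n^{o(1)}$, so they can all be tabulated in time $n^{o(1)}$. The actual run aborts if it exceeds the round or time bound, or if it meets an undecodable record. These bounds then hold for every input, and in particular $Q\le n^2$.

\subsubsection{The reconciliation efficiency}

The ideal run has total loss $\Lambda\lambda^{O(1)}$. Passing to the actual run adds at most $n^2\delta=o(1)$ to $\E Q$. By Eq.~\eqref{eq:account},
\begin{equation}
\E Q\le nH_2(p)+\Lambda\lambda^{O(1)}.
\end{equation}
The exponents in the round, time and loss bounds do not depend on $p$.

\section{Results}

\subsection{Efficiency and round number}

Section~\ref{sec:analysis} and the appendices establish the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every rational $p\in(0,1/2)$, all sufficiently large $n$ and all $\varepsilon\in[2^{-n},1)$, the SCIR scheme has these properties.
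\begin{enumerate}
\item On every pair of sifted keys, it takes at most $(\log\log n)^C$ rounds and $n(\log n)^C$ time, and it accepts unequal keys with probability at most $\varepsilon$.
\item Under independent errors of rate $p$, it ends with equal keys except with probability $2^{-\Omega(\log^2n)}$, and
\begin{equation}\label{eq:main}
f\le 1+\frac{\log_2(1/\varepsilon)+\log n\,(\log\log n)^C}{nH_2(p)}.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Comparison with the previous schemes}

No choice of code, decoder or frozen vectors lets AIR match Theorem~\ref{thm:main}. This follows from a standard information-spectrum argument, which we include for the comparison only. See~\cite{HTW,YKE} for related analyses.

Suppose that Alice's total message length $\ell$, including any tag, takes one of $R\le\sqrt n$ prescribed values, and that Bob only says when to stop. Let $\delta$ be the failure probability and let $\imath=-\log_2\Pr(e)$. Given Bob's key, at most $2^q$ patterns are decoded correctly at length $q$. Hence
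\[
\Pr(\ell<\imath-2\Lambda)\le\delta+R\,2^{-2\Lambda}\le\delta+1/n .
\]
The variable $\imath$ is an affine function of a binomial variable, so $\Pr(|\ell-\imath|\le y)=O(R(y+1)/\sqrt n)$. This is at most $1/2$ for $y=\gamma\sqrt n/R-1$ with a small constant $\gamma>0$. If $y\ge2\Lambda$, then $\ell>\imath+y$ with probability at least $1/2-\delta-1/n$. Since $\imath=O(n)$ and $\E\imath=nH_2(p)$, we obtain
\begin{equation}\label{eq:append}
\E\ell\ge nH_2(p)+\frac{\gamma\sqrt n}{2R}-O(\log n+\delta n).
\end{equation}
If $y<2\Lambda$, the same bound follows from Fano's inequality.

For $\delta\le1/n$, four-round AIR thus has excess $\Omega(\sqrt n)$, and appending needs $n^{1/2-o(1)}$ rounds to reach polylogarithmic excess. Table~\ref{tab} summarizes the comparison.

\begin{table}[ht]
\centering\small
\caption{Average excess when the failure probability and $\varepsilon$ are at most $1/n$. The symbol $\tilde O$ hides logarithmic factors, and $R\le\sqrt n$.}\label{tab}
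\medskip
\begin{tabular}{llll}
\hline
Scheme & Excess & Rounds & Time\\
\hline
Large-kernel polar codes~\cite{GRY} & $O(n^{1/2+\alpha})$ & $1$ & quasi-linear\\
Incremental hashing~\cite{HTW} & $\tilde O(\sqrt n/R)$ & $R$ & exponential\\
AIR~\cite{AIR}, by Eq.~\eqref{eq:append} & $\Omega(\sqrt n/R)-O(\log n)$ & $R$ & quasi-linear\\
SCIR & $\log n\,(\log\log n)^{O(1)}$ & $(\log\log n)^{O(1)}$ & quasi-linear\\
\hline
\end{tabular}
\end{table}

\subsection{Secure key length with the SCIR scheme}\label{sec:key}

Bob's replies are as long as Alice's messages, but they are functions of $e$ and the hash function. An eavesdropper who is given $e$ therefore learns only Alice's $Q+d$ parities. Cascade is in the same situation, and its use in QKD is analyzed in~\cite{Lo,TL}. As for Cascade, the security proof of the surrounding protocol must allow for the disclosure of error positions.

When the eavesdropper has no other side information, $K_s^A$ is uniform, given the discussion, on a publicly known affine subspace of dimension at least $n-Q-d$. Its coordinates in this subspace form a secret key of average length at least
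\[
n\bigl(1-H_2(p)\bigr)-\log_2(1/\varepsilon)-\log n\,(\log\log n)^{O(1)}.
\]

\section{Conclusion}

We have given an IR scheme that comes within almost logarithmically many bits of the Shannon limit, in quasi-linear time and $(\log\log n)^{O(1)}$ rounds. The $\sqrt n/R$ excess of appending is thus a consequence of its stop-or-continue feedback, and richer feedback removes it.

The result is theoretical, and we report no experiments. The constants are very large, so we do not claim to improve the efficiency $1.046$ of AIR at $n=2^{30}$ with four rounds. The leakage bound also assumes independent errors of known rate. It remains open whether the method can be made practical, and whether a constant number of rounds can give excess $o(\sqrt n)$.

\begin{thebibliography}{99}\small
\bibitem{review} P. Andriolo, E. Vasquez, E. Agudelo, M. Riegler, M. Pivoluska, and G. Murta. Quantum key distribution with imperfections: recent advances in security proofs. arXiv:2602.05057, 2026.
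\bibitem{Arikan} E. Ar{\i}kan. Channel polarization. \emph{IEEE Trans. Inf. Theory} 55:3051, 2009.
\bibitem{BB} J. Bar-Ilan and D. Beaver. Non-cryptographic fault-tolerant computing in a constant number of rounds of interaction. \emph{PODC}, 1989.
\bibitem{Beaver} D. Beaver. Efficient multiparty protocols using circuit randomization. \emph{CRYPTO}, 1991.
\bibitem{BS} G. Brassard and L. Salvail. Secret-key reconciliation by public discussion. \emph{EUROCRYPT}, 1993.
\bibitem{CK} C. Cr\'epeau and J. Kilian. Achieving oblivious transfer using weakened security assumptions. \emph{FOCS}, 1988.
\bibitem{Elias} P. Elias. The efficient construction of an unbiased random sequence. \emph{Ann. Math. Statist.} 43:865, 1972.
\bibitem{GG} J. von zur Gathen and J. Gerhard. \emph{Modern Computer Algebra}. Cambridge University Press, 1999.
\bibitem{GRY} V. Guruswami, A. Riazanov, and M. Ye. Ar{\i}kan meets Shannon: polar codes with near-optimal convergence to channel capacity. \emph{STOC}, 2020.
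\bibitem{HIKN} D. Harnik, Y. Ishai, E. Kushilevitz, and J. B. Nielsen. OT-combiners via secure computation. \emph{TCC}, 2008.
\bibitem{HTW} M. Hayashi, H. Tyagi, and S. Watanabe. Secret key agreement: general capacity and second-order asymptotics. \emph{IEEE Trans. Inf. Theory} 62:3796, 2016.
\bibitem{HDD} E. Hostens, J. Dehaene, and B. De Moor. Asymptotic adaptive bipartite entanglement distillation protocol. arXiv:quant-ph/0602205, 2006.
\bibitem{IKOPSW} Y. Ishai, E. Kushilevitz, R. Ostrovsky, M. Prabhakaran, A. Sahai, and J. Wullschleger. Constant-rate oblivious transfer from noisy channels. \emph{CRYPTO}, 2011.
\bibitem{JK} P. Jouguet and S. Kunz-Jacques. High performance error correction for quantum key distribution using polar codes. \emph{Quantum Inf. Comput.} 14:329, 2014.
\bibitem{Koz} A. Kozachinskiy. On Slepian--Wolf theorem with interaction. arXiv:1506.00617, 2015.
\bibitem{Lo} H.-K. Lo. Method for decoupling error correction from privacy amplification. \emph{New J. Phys.} 5:36, 2003.
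\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.
\bibitem{Peres} Y. Peres. Iterating von Neumann's procedure for extracting random bits. \emph{Ann. Statist.} 20:590, 1992.
\bibitem{Rissanen} J. Rissanen. Generalized Kraft inequality and arithmetic coding. \emph{IBM J. Res. Dev.} 20:198, 1976.
\bibitem{RM} B. Ryabko and E. Matchikina. Fast and efficient construction of an unbiased random sequence. \emph{IEEE Trans. Inf. Theory} 46:1090, 2000.
\bibitem{Tang} B.-Y. Tang, B. Liu, W.-R. Yu, and C.-Q. Wu. Shannon-limit approached information reconciliation for quantum key distribution. \emph{Quantum Inf. Process.} 20(3), 2021.
\bibitem{TMPE} M. Tomamichel, J. Martinez-Mateo, C. Pacher, and D. Elkouss. Fundamental finite key limits for one-way information reconciliation in quantum key distribution. \emph{Quantum Inf. Process.} 16:280, 2017.
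\bibitem{TL} D. Tupkary and N. L\"utkenhaus. Using Cascade in quantum key distribution. \emph{Phys. Rev. Applied} 20:064040, 2023.
\bibitem{VV} K. G. H. Vollbrecht and F. Verstraete. Interpolation of recurrence and hashing entanglement distillation protocols. \emph{Phys. Rev. A} 71:062325, 2005.
\bibitem{Wegener} I. Wegener. \emph{The Complexity of Boolean Functions}. Wiley--Teubner, 1987.
\bibitem{YKE} R. C. Yavas, V. Kostina, and M. Effros. Variable-length sparse feedback codes for point-to-point, multiple access, and random access channels. arXiv:2103.09373, 2021.
\bibitem{AIR} H. Zhou, B.-Y. Tang, H. Chen, H.-C. Yu, S.-C. Li, W.-R. Yu, and B. Liu. Appending information reconciliation for quantum key distribution. arXiv:2204.06971, 2022.
\end{thebibliography}

\appendix

\section{Detailed analysis of the revealing procedures}\label{app:reveal}

We use the following standard facts.
\begin{itemize}
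\item Addition, comparison, multiplication and division of $W$-bit integers have explicit circuits of size $W(\log W)^{O(1)}$ and depth $(\log W)^{O(1)}$~\cite{Wegener}.
\item Evaluation and interpolation of a polynomial of degree below $W$ at $W$ points take $W(\log W)^{O(1)}$ field operations~\cite{GG}.
\item The Reed--Muller code $\RM(r,s)$ consists of the functions on $\F_2^s$ of degree at most $r$. Its distance is $2^{s-r}$, and the points of weight at most $r$ form an information set~\cite{MS}. The polar transform converts between values and coefficients in $O(sM)$ additions.
\item By Hoeffding's inequality, a sum of at most $n$ independent indicators is within $n^{2/3}$ of its mean, except with negligible probability.
\end{itemize}

\subsection{Prefix sums}

\begin{lemma}\label{lem:prefix}
Given $m$ shared integers $t_1,\dots,t_m$ of $W=O(\Lambda)$ bits, all their prefix sums modulo $2^W$ can be computed in shared form with $m\Lambda^{O(1)}$ triples and $\lambda^{O(1)}$ rounds. All opened bits are uniform and independent of the inputs.
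\end{lemma}

\begin{proof}
We use the masking method of~\cite{BB}. Opening $b$ in an exact triple leaves the uniform shared bit $a$. Form uniform shared $W$-bit integers $\xi_1,\dots,\xi_m$ from such bits, and set $\xi_0=0$. In parallel, compute and open
\[
y_i=t_i+\xi_{i-1}-\xi_i \bmod 2^W .
\]
For fixed $t$, the map $\xi\mapsto y$ is a bijection. So $y$ is uniform and independent of $t$, and $(t,y)$ determines $\xi$. Finally compute, in parallel, $t_1+\dots+t_i=(y_1+\dots+y_i)+\xi_i \bmod 2^W$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:arith}}\label{app:arith}

\paragraph{The code.}
Let the bits be $z_1,\dots,z_m$. After complementing some of them, $p_i=\Pr(z_i=1)\le1/2$. Put $N=2^\Lambda$, $q_i(1)=\max(p_i,1/N)$ and $q_i(0)=1-q_i(1)$. Choose multiples $\ell_i(z)$ of $1/N$ such that
\[
1/N\le \ell_i(z)+\log_2q_i(z)\le 3/N .
\]
Then $0<\ell_i(0)\le2$, $1\le\ell_i(1)\le\Lambda+1$ and $\E\,\ell_i(z_i)\le H_2(p_i)+O(1/N)$. Let $\sigma_i=\sum_{j\le i}\ell_j(z_j)$.

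Put $S=\Lambda+3$. For a multiple $\sigma\ge0$ of $1/N$, fix a multiple $A(\sigma)$ of $2^{-\lfloor\sigma\rfloor-S}$ with
\[
2^{-\sigma}\le A(\sigma)\le2^{-\sigma+1/N}.
\]
This interval is longer than two grid spacings, so an approximation suffices to find such a value. Its mantissa is computed in size $\Lambda^{O(1)}$ and depth $\lambda^{O(1)}$: multiply, in a tree with $O(\Lambda)$-bit precision, the constants $2^{-2^{-j}}$ selected by the fractional digits of $\sigma$, and round. By construction,
\begin{equation}\label{eq:kraft}
A(\sigma+\ell_i(0))+A(\sigma+\ell_i(1))\le2^{-\sigma}\le A(\sigma).
\end{equation}

Following~\cite{Rissanen}, define the real numbers
\begin{equation}\label{eq:code}
U_i=\sum_{j\le i}z_j\,A(\sigma_{j-1}+\ell_j(0)).
\end{equation}
By Eq.~\eqref{eq:kraft}, the intervals $[U_i,U_i+A(\sigma_i))$ are nested, and the two choices of $z_i$ give disjoint intervals. Thus $U_m$ determines $z_1,\dots,z_m$ in turn, each by a computation on $O(\Lambda)$ digits.

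Let binary place $j$ have weight $2^{-j}$. The $i$-th term of Eq.~\eqref{eq:code} lies within the $S+3$ places starting at $\lfloor\sigma_{i-1}\rfloor$, and $U_m<2$. Alice and Bob open $\lfloor\sigma_m\rfloor$ as an $O(\Lambda)$-bit integer, and then places $0,\dots,\lfloor\sigma_m\rfloor+S+2$ of $U_m$. This step has entropy $\sum_iH_2(p_i)$ and expected length at most $\sum_iH_2(p_i)+O(\Lambda)$. Its loss is $O(\Lambda)$. It remains to compute $U_m$ in shared form.

\paragraph{Splitting the sum into rows.}
Lemma~\ref{lem:prefix} gives all $\sigma_i$, and the number $\nu_i$ of ones among $z_1,\dots,z_i$. Assign term $i$ to row $\nu_i\bmod(S+3)$. Each nonzero term is followed by an increase of $\sigma$ by at least 1. Hence the nonzero terms in one row occupy disjoint places. The digit string of the sum of a row is therefore the polynomial
\[
\sum_i g_i(X)\,X^{\lfloor\sigma_{i-1}\rfloor}\in\F_2[X].
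\]
Here $g_i$ holds the $S+3$ digits of term $i$ if that term belongs to the row, and is zero otherwise. All $g_i$ are computed in parallel.

\paragraph{Computing a row.}
Partition $\{1,\dots,m\}$ into nested intervals of lengths $k_0=1$, $k_1=2$ and $k_{j+1}=k_j^2$ for $j\ge1$. The last interval of a level may be shorter. After $O(\lambda)$ levels there is a single interval. For an interval $I$ with first index $i$, let $o_I=\lfloor\sigma_{i-1}\rfloor$. Define
\[
F_I=\sum_{i\in I}g_iX^{\lfloor\sigma_{i-1}\rfloor-o_I},
\qquad\text{so that}\qquad
F_I=\sum_{I'\text{ child of }I}X^{o_{I'}-o_I}F_{I'} .
\]

Consider a child $I'$ at level $j$. Then $\deg F_{I'}=O(\Lambda k_j)$. The shift $o_{I'}-o_I$ differs by less than 1 from a sum of at most $2k_j^2$ independent variables in $[0,\Lambda+1]$. By Hoeffding's inequality, it lies in a public window of width $O(\Lambda^2k_j)$, except with negligible probability. This exception is (E2). Inside the window, $X^{o_{I'}-o_I}$ is a public power of $X$ times a shared polynomial of degree $O(\Lambda^2k_j)$. Each coefficient of that polynomial is an equality test on the shift.

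Two shared polynomials of degree below $W\le n^2$ can be multiplied in one round with $O(W\Lambda^2)$ triples. To do so, evaluate them at $2W$ points of a binary field of degree $O(\Lambda)$, multiply pointwise, and interpolate. Evaluation and interpolation are linear over $\F_2$, so they are local.

Each child thus costs $k_j\Lambda^{O(1)}$ triples, and there are at most $2m/k_j$ children at level $j$. All rows together cost $m\Lambda^{O(1)}$ triples and $\lambda^{O(1)}$ rounds.

\paragraph{Adding the rows.}
A carry-save tree of depth $O(\lambda)$ reduces the rows to two numbers of $W=O(m\Lambda)$ digits. A position \emph{generates} if both of its digits are 1, and \emph{propagates} if exactly one is. Apply Lemma~\ref{lem:prefix} to the indicators of the non-propagating positions. Whether all positions of a given interval propagate is then one equality test.

The carry produced by a dyadic interval is the XOR, over its positions, of the event that this position generates and all more significant positions in the interval propagate. This needs $O(W\log W)$ tests in total. For any position, the less significant positions split into $O(\log W)$ dyadic intervals. The carry into the position is the XOR, over these intervals, of the event that the interval produces a carry and all positions in between propagate. In both sums the events are mutually exclusive, so XOR equals OR. The addition therefore costs $m\Lambda^{O(1)}$ triples and $\lambda^{O(1)}$ rounds. \qed

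\subsection{Reducing the cost per bit}

\begin{lemma}\label{lem:elias}
There is an absolute constant $\kappa'$ such that any $m\le n$ i.i.d.\ shared bits with known probability can be revealed by a light procedure that consumes $m\lambda^{\kappa'}+n^{o(1)}$ triples.
\end{lemma}

\begin{proof}
Cut the bits into blocks of length $k=\Lambda^\kappa$, and reveal the remainder by Lemma~\ref{lem:arith}. In a block $z$, let $w_i$ be the number of ones among the first $i$ bits. Define the integers
\[
B_i=\binom{i}{w_i},\qquad \rho_i=\sum_{j\le i}z_j\binom{j-1}{w_j}.
\]
Then $\rho_k\in\{0,\dots,B_k-1\}$ is the rank of $z$ among the blocks of weight $w_k$. Let $h_i=w_i$ if $z_i=1$, and $h_i=i-w_i$ otherwise. We have $h_iB_i=iB_{i-1}$ and $\rho_i=\rho_{i-1}+z_i(B_i-B_{i-1})$, that is,
\[
h_i\begin{pmatrix}B_i\\ \rho_i\end{pmatrix}
=\begin{pmatrix}i&0\\ z_i(i-h_i)&h_i\end{pmatrix}
\begin{pmatrix}B_{i-1}\\ \rho_{i-1}\end{pmatrix},
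\qquad B_0=1,\quad \rho_0=0 .
\]
A parallel prefix circuit for the $w_i$, a balanced product tree and a division by $\prod_ih_i$ compute $B_k$ and $\rho_k$. The size is $k\lambda^{O(1)}$ and the depth is $\lambda^{O(1)}$ (compare~\cite{RM}).

Let $2^j$ be the weight of the most significant digit at which $\rho_k$ and $B_k$ differ. Given the label $(w_k,j)$, the lowest $j$ digits of $\rho_k$ are uniform and determine the block~\cite{Elias}.

Compute all labels in shared form. They are independent and have $O(\lambda)$ bits each. Reveal them one bit position at a time, across all blocks, by Lemma~\ref{lem:arith}. In each call the bits are independent with known conditional probabilities, and the cost is at most $(m/k)\Lambda^\kappa=m$ triples. Finally open the lowest $j$ digits of each rank, which has zero loss.
\end{proof}

\subsection{Sparse bits}\label{app:sparse}

Let $\mathcal C=\RM(s-2\lambda,s)$. Its distance is $4^\lambda\ge\Lambda^2$, and its syndrome has $\sum_{j<2\lambda}\binom sj\le s^{2\lambda}\le\sqrt M$ bits.

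\begin{lemma}\label{lem:sparse}
Consider $m\le n$ i.i.d.\ bits in blocks of length $M$, each equal to $1$ with known probability $x\le M^{-2}$. A light procedure reveals them with $m/\Lambda+n^{0.7}$ triples. It needs in shared form only the $\mathcal C$-syndromes of all blocks and, later, the bits of the blocks that it has publicly identified as nonzero. There are at most $m/M^2+n^{2/3}$ such blocks.
\end{lemma}

\begin{proof}
The \emph{flag} of a block is the OR of its syndrome bits. Its intended value is the OR of the block. The two differ only if the block has at least $\Lambda^2$ ones, which has probability at most $(Mx)^{\Lambda^2}$. This exception is (E3).

Compute the flags and reveal them by Lemma~\ref{lem:arith}. The expected number of flagged blocks is at most $mx\le m/M^2$, and Hoeffding's inequality gives the stated count.

In each flagged block, compute the binary tree of ORs over dyadic intervals. Reveal these trees from the top down by Lemma~\ref{lem:arith}, treating at each depth first all left children and then all right children. Given the values at one depth, the subtrees below it are independent. So each of the $2s$ calls receives independent bits with known probabilities. The total cost is at most
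\[
\frac mM\bigl(\sqrt M+\Lambda^\kappa\bigr)+\Bigl(\frac m{M^2}+n^{2/3}\Bigr)\,3M\Lambda^\kappa\le\frac m\Lambda+n^{0.7}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cheap}}

We use the recursion of Peres~\cite{Peres} up to a depth $D$ chosen below. A node is a list of i.i.d.\ shared bits with $\Pr(1)=x\le1/2$, after complementing at the root if necessary. Write $L=L(x)$ and $\pi=x^2+(1-x)^2=\cosh L/(1+\cosh L)$.

\textbf{Case I.} $x\le M^{-2}$. Use Lemma~\ref{lem:sparse}, with Lemma~\ref{lem:arith} for a remainder of fewer than $M$ bits.

\textbf{Case II.} $x>M^{-2}$ and the node has depth $D$. Use Lemma~\ref{lem:elias}.

\textbf{Case III.} Otherwise, pair the bits, and open an unpaired bit at loss at most 1. The pair sums are i.i.d.\ with reliability $\ln\cosh L$, and are revealed recursively. In each pair with sum 1, the first bit is then uniform and is opened. The first bits of the pairs with sum 0 are i.i.d.\ with reliability $2L$, and are revealed recursively.

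Give the root weight 1, and give the two children of a node of weight $\omega$ the weights $\omega/2$ and $\pi\omega/2$. By Hoeffding's inequality and induction, every node has at most $\omega m+Dn^{2/3}$ bits.

Assign to a node the potential $\omega/(3+L)$. The total potential of its children, divided by its own, is
\begin{equation}
\frac12\left(\frac{3+L}{3+\ln\cosh L}+\pi\,\frac{3+L}{3+2L}\right)
\le\frac12\left(1+\frac{\ln2}{3}+\frac34\right)<0.991 .
\end{equation}
The bound on the first term uses $\ln\cosh L\ge\max(0,L-\ln2)$. For the second term, $\pi\le3/4$ when $L\le3/2$, and $(3+L)/(3+2L)\le3/4$ when $L\ge3/2$.

The total potential at depth $D$ is thus at most $0.991^D/3$. Nodes in Case II have $L<2s$, so their total weight is at most $0.991^D(1+s)$. Choose $D=O(\log\lambda)$ to make this at most $\lambda^{-\kappa'-7}$. Nodes in Case I have total weight at most 1. The tree has $\lambda^{O(1)}$ nodes, so the procedure is light, and it consumes at most
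\[
m/\lambda^7+m/\Lambda+\lambda^{O(1)}n^{0.7}\le m/\lambda^6+n^{3/4}
\]
triples. \qed

\section{Detailed analysis of the production of triples}

\subsection{Proof of Lemma~\ref{lem:seed}}\label{app:seed}

The construction is a sequence of layers. Each layer splits its input objects into groups, treats the groups in parallel, and outputs at most one triple per group. Objects left over form groups of their own, with no output.

\paragraph{Search layers.}
Suppose that the objects are independent and carry i.i.d.\ shared test bits, equal to 1 with a constant probability $y\in(0,1)$. Use groups of size $G=O(\Lambda)$, a power of two with $G\ge2$ and $|1-2y|^G\le1/n$. Open the sum of the test bits in each group. Since $1-H_2(\frac{1-\theta}{2})\le\theta^2$, each such opening has loss at most $n^{-2}$.

If the sum is 1, open the sum over the left half, and continue in the half whose sum is 1. These openings are uniform, because the two halves are exchangeable and have different sums. The search ends with two objects whose test bits are known to be 1 and 0. Each is independent of the other objects and has its original law conditioned on its test bit. We may keep either one. A layer takes $O(\lambda)$ rounds, and at least a third of the full groups succeed.

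In the first layer, the objects are blocks of four bits of $e$ and the test bit is their parity. Keep the odd block, which gives a triple by Eq.~\eqref{eq:raw}. In the following layers, the objects are compared pairs of triples with test bit $\eta+\eta'$. Keep the first triple of the pair with test bit 0, which doubles the reliability. After a number of layers depending only on $p$, the noise is at most $1/12$.

\paragraph{Selection layers.}
Take groups of six triples of noise $x$. Comparisons give the shared bits $t=\eta_1+\eta_2$ and $t'=\eta_3+\eta_4$. Using the fifth triple in Eq.~\eqref{eq:beaver}, compute and open
\begin{equation}
v=a_6+(t+t')(t+a_6)+\eta_5
=\begin{cases}a_6+\eta_5,&t=t',\\ t+\eta_5,&t\ne t'.\end{cases}
\end{equation}
Keep triple 1 if $v=0$, and triple 3 if $v=1$.

The openings before $v$ are uniform and independent of $(a_1,b_1,a_3,b_3,a_6,\eta_1,\dots,\eta_5)$. Exchanging $(\eta_1,\eta_2)$ with $(\eta_3,\eta_4)$ and complementing $a_6$ preserves the distribution and complements $v$. Hence $v$ is uniform, the layer has zero loss, and the output noise $x'$ does not depend on $v$. The kept $(a,b)$ is still uniform and independent of its noise. Splitting according to $\eta_2$ gives
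\[
x'=2\Pr(v=0,\eta_1=1)\le2\left[x^2+x\left(\tfrac12\Pr(t'=1)+x\right)\right]\le6x^2 .
\]
Thus $6x'\le(6x)^2$. After $2\lambda$ selection layers, the noise is at most $2^{-4^\lambda}\le2^{-\Lambda^2}$, which makes (E1) negligible. All layers together reduce the number of objects by at most a fixed power of $\Lambda$. So more than $T_0$ triples remain.

\paragraph{Revealing the initial bits.}
In the ideal run, the rest of the scheme depends on the initial bits only through the values $(a,b)$ of the final triples. When these are known, the actual third bits of the final triples are independent. Reveal them by Lemma~\ref{lem:arith}.

Now go through the layers backwards. Suppose that the outputs of a layer are known. The later layers depend only on these outputs and impose no further condition. The groups of this layer are therefore independent, each conditioned on its own openings and its own output.

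In a selection layer, reveal the 18 input bits of the groups by 18 calls of Lemma~\ref{lem:arith}, each taking one bit from every group. In a search layer, first reveal the sums of the test bits over dyadic intervals from the top down. One call per depth suffices, since the left children are independent given their parents, and they determine the right children. The objects are then independent, and $O(1)$ further calls reveal them.

All conditional probabilities follow from the law of a constant number of objects and from the probability $\frac12(1-(1-2y)^g)$ that $g$ test bits have sum 1. There are $O(\lambda)$ calls in total, each on $O(n/M)$ bits. \qed

\subsection{Proof of Lemma~\ref{lem:factory}}\label{app:factory}

\textbf{Step 1.} Cut the $m$ bits into blocks of four, and reveal their parities by Lemma~\ref{lem:cheap}. Reveal the even blocks one position at a time, grouping them by the values already seen. This takes $O(1)$ calls of Lemma~\ref{lem:cheap}. By Eq.~\eqref{eq:raw}, the odd blocks give $\Omega(m)$ independent triples of reliability $2L(p)$.

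\textbf{Step 2.} Pair the triples, compare each pair, and reveal the i.i.d.\ bits $\eta+\eta'$ by Lemma~\ref{lem:cheap}. The second triple of a pair is now determined by the first. If $\eta+\eta'=1$, the three bits of the first triple are jointly uniform and are opened. Otherwise the first triple is kept, with doubled reliability. An unpaired triple is opened at loss at most 1.

A pair survives with probability at least $1/2$, so the number of triples falls by a factor of at most 5. Repeat this step $\lceil\log_2(s/L(p))\rceil=2\log_2\lambda+O(1)$ times. The reliability is then at least $2s$, so the noise is at most $M^{-2}$. Since $2\log_25<4.65$, there remain $\Omega(m/\lambda^{4.65})$ triples.

\textbf{Step 3.} Form blocks of $M$ triples. For the remainder, open $a$ and $b$ and reveal $\eta$ by Lemma~\ref{lem:arith}. In each block, regard $a,b,c,\eta$ as functions on $\F_2^s$, and put $r=s/2-\lambda$. Write
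\[
a=a^\circ+\alpha,\qquad b=b^\circ+\beta,
\]
where $a^\circ$ and $b^\circ$ collect the monomials of degree at most $r$. Open the coefficients of the monomials of higher degree. They are uniform and independent of $(a^\circ,b^\circ,\eta)$, and they make $\alpha$ and $\beta$ public. With pointwise products, the vector
\begin{equation}
c^\circ=c+\beta a^\circ+\alpha b^\circ+\alpha\beta=a^\circ b^\circ+\eta
\end{equation}
is shared. The product $a^\circ b^\circ$ has degree at most $s-2\lambda$, so it lies in $\mathcal C$. The syndrome of $\eta$ therefore equals that of $c^\circ$, and it is shared.

Reveal $\eta$ by Lemma~\ref{lem:sparse}. When a block is flagged, open the coefficients of its $a^\circ$ and $b^\circ$. These are uniform and independent of $\eta$, and opening them makes the block's $\eta$ shared, as that lemma requires. Only a fraction $o(1)$ of the blocks are flagged.

In an unflagged block, $\eta=0$, and $a^\circ,b^\circ$ are still independent uniform words of $\RM(r,s)$. The values of $(a^\circ,b^\circ,c^\circ)$ at the points of weight at most $r$ are thus independent exact triples, and together with the record they determine the block. The weight of a random point has mean $s/2$ and standard deviation $\sqrt s/2=\lambda$. By the central limit theorem, the number of these points is
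\[
\sum_{j\le s/2-\lambda}\binom sj=\bigl(\Phi(-1)+o(1)\bigr)M>M/7,
\]
where $\Phi$ is the standard normal distribution function.

The yield is therefore $\Omega(m/\lambda^{4.65})$, which exceeds $m/\lambda^5$. Steps 1 and 2 make $O(\log\lambda)$ calls of Lemma~\ref{lem:cheap} on $O(m)$ bits in total, so the procedure is light. As $m\ge n^{0.9}$, the number of consumed triples is at most
\[
O\!\left(m/\lambda^6+n^{3/4}\log\lambda\right)+m/\Lambda+n^{0.7}+M\Lambda^\kappa\le m/(2\lambda^5).
\]
The stock is used only inside revealing procedures, so the record determines the consumed triples. Each step can be inverted from the record and its outputs, which gives the last claim. \qed

\end{document}
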